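# On induced subgraphs of $H(n,3)$ with sublinear maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the maximum degree of an induced subgraph of the Hamming graph $H(n,3)$ must be once the subgraph has more than a third of the vertices. We prove the following.

1. Every set of density $\frac13+\delta$ induces maximum degree at least $n/\mathrm{polylog}(1/\delta)$. The previous lower bound was $\Omega(\delta n)$, while known constructions have degree $O(n/\log(1/\delta))$. For the ternary alphabet, this closes an exponential gap noted by Asensio, Filmus, García-Marco and Knauer, up to the power of the logarithm.
2. In every $D$-regular Cayley graph over $\mathbb Z_3^m$, any set with more than a third of the vertices induces maximum degree at least $D/\mathrm{poly}(m)$.

## 1 Introduction

Huang [Hua19] showed that any set with more than half of the vertices of the $n$-dimensional hypercube induces maximum degree at least $\sqrt n$. By an equivalence of Gotsman and Linial [GL92], this proved the Sensitivity Conjecture of Nisan and Szegedy [NS94]. Huang also asked what happens above the independence number in other highly symmetric graphs. Alon and Zheng [AZ20] extended his theorem to Cayley graphs over $\mathbb Z_2^m$, and Potechin and Tsang [PT20] extended it to sets of density above $\frac12$ in all abelian Cayley graphs.

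The Hamming graphs $H(n,q)$ with $q\ge3$ behave differently. Their independence number is $q^{n-1}$, yet they have induced subgraphs with $q^{n-1}+1$ vertices and maximum degree $1$ [GK22, Tan22]. An analogue of Huang's theorem must therefore say how many extra vertices force a large degree. For $q=3$, Potechin and Tsang [PT26] bounded the number of extra vertices for degree $1$ under either of two structural assumptions, and posed the general problem.

**Question 1** ([PT26, Question 2]). How large can a subset of $\mathbb Z_3^n$ be if it induces a subgraph of $H(n,3)$ with maximum degree at most $d$?

They constructed such sets with $3^{n-1}+3^{n-\lceil n/d\rceil}$ vertices, so density $\frac13+\delta$ is compatible with degree $O(n/\log(1/\delta))$. In the other direction, Asensio, Filmus, García-Marco and Knauer [AFGK25] showed by counting edges that density $\frac1q+\delta$ forces degree $\Omega_q(\delta n)$, and asked for the exponential gap between these bounds to be closed. Popova [Pop26] determined the least possible average degree for $q=3$. It is $\Theta(\delta n)$, so counting edges cannot do better.

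*Remark.* For the hypercube, Liu, Lai, Mao and Yang [LLMY26, Lemma 2.1] showed that maximum degree $d$ forces density at most $\frac12+e^{-n/2d}$. Their proof counts closed walks in Huang's signed matrix. No bound of this kind holds for all alphabets, as Proposition 5.1 shows.

### 1.1 Our Results

Our main result holds for all $n$ and $d$ and makes no structural assumption on the set.

**Theorem 1.1.** *There is an absolute constant $c>0$ such that for all $n,d\ge1$, if $U\subseteq\mathbb Z_3^n$ induces a subgraph of $H(n,3)$ with maximum degree at most $d$, then*
$$|U|\le 3^{n-1}+3^n\exp\!\big(-c\,(n/d)^{1/1000}\big).$$

Equivalently, density $\frac13+\delta$ forces degree $\Omega(n/\log^{1000}(1/\delta))$. Together with the construction above, this shows that $n/d$ and $\log(1/\delta)$ are polynomially related for the extremal sets in Question 1. For example, density $\frac13+n^{-100}$ forces degree $n/\mathrm{polylog}(n)$, whereas counting edges gives only degree $1$. We have not optimized the exponent $1000$, and our method does not reach the exponent $1$ of the construction.

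Since the bound depends only on $n/d$, it gives a ternary counterpart of the theorem of Alon and Zheng.

**Theorem 1.2.** *There is an absolute constant $c>0$ such that in every $D$-regular Cayley graph over $\mathbb Z_3^m$, every set of more than $3^{m-1}$ vertices induces maximum degree at least $cD/m^{1000}$.*

The graph $H(m,3)$ shows that a loss of a factor $\Omega(m)$ is necessary.

### 1.2 Organization

Section 2 sets up notation. In Section 3, we show that few points lie on many lines containing an edge of $U$. This is the only place where the degree bound is used. In Section 4, we combine this with a trace identity to prove both theorems. Section 5 discusses other alphabets and open problems.

## 2 Preliminaries

The graph $H(n,3)$ has vertex set $\mathbb Z_3^n$, and two points are adjacent when they differ in exactly one coordinate. We write $e_1,\dots,e_n$ for the standard basis and $\mu$ for the uniform probability measure. The *induced degree* of a set is the maximum degree of the subgraph it induces. Fix $U\subseteq\mathbb Z_3^n$.

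**Definition 2.1** (Lines). The line through $x$ in direction $i$ is $\{x,x+e_i,x+2e_i\}$. It is *regular* if it has exactly one point of $U$, and *irregular* otherwise. It is *crowded* if it has at least two points of $U$.

**Definition 2.2** (Cubes). For $x\in\mathbb Z_3^n$ and directions $i_1,\dots,i_r\in[n]$, not necessarily distinct, the *$r$-cube* $(x;i_1,\dots,i_r)$ is the map
$$\pi:\mathbb Z_3^r\to\mathbb Z_3^n,\qquad \pi(y)=x+\sum_s y_se_{i_s}.$$
Its points and lines are the images of the points and lines of $\mathbb Z_3^r$. It is *regular* if all of its lines are regular. A *random cube at $x$* has independent uniform directions. In a *uniform cube*, $x$ is uniform as well.

If $\pi$ is a uniform cube and $y$ is fixed, then $\pi(y)$ is uniform and independent of the directions.

**Definition 2.3** (Charts). A *chart* on $\mathbb Z_3^r$ is an affine function $\mathbb Z_3^r\to\mathbb Z_3$ whose $r$ linear coefficients are all nonzero. These coefficients form its *slope*. A chart $c$ on $\mathbb Z_3^n$ *fits* a cube $\pi$ if $\pi^{-1}(U)$ is the zero set of the chart $c\circ\pi$.

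**Proposition 2.4** ([PT26, Proposition 2.8]). *The independent sets of size $3^{r-1}$ in $H(r,3)$ are exactly the zero sets of charts.*

Thus a cube $\pi$ is regular if and only if $\pi^{-1}(U)$ is the zero set of a chart, and this chart is unique up to sign. Note also that the bijections of $\mathbb Z_3$ are exactly the charts on $\mathbb Z_3$.

In Sections 3 and 4, $C$ denotes an absolute constant which may change from line to line, and $k$ is an integer larger than a suitable absolute constant $k_0$. We put
$$\theta=k^{-10},\qquad \sigma=k^{-20},\qquad \alpha=k^{-60},\qquad \varepsilon=k^{-1000},$$
and we assume that $U$ has induced degree at most $\varepsilon n$.

**Definition 2.5.** Let $Z$ be the set of points lying on at least $\alpha n$ crowded lines. Let $W$ be the set of points lying on at least $\sigma n$ irregular lines.

## 3 Points on many crowded lines

The degree bound does not directly restrict the points outside $U$, and every line through such a point may be crowded. We show that such points are rare compared with the points of $W$.

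**Theorem 3.1.** $\mu(Z)\le\alpha\mu(W)+\alpha^k$.

Near a random point of $Z$, we build a long list of edges of $U$ in which each new direction is the direction of an edge at a point that is already known. The degree bound makes such lists unlikely. Shifting a structure until it is forced to grow, and then encoding it cheaply, is the idea behind the sensitive trees of Gopalan, Servedio, Tal and Wigderson [GSTW16]. Here we must also deal with empty lines and with the skew planes studied in [PT26].

### 3.1 Links

Assume that $Z\neq\emptyset$ and put $N=3k$. Choose $z\in Z$ uniformly. Given $z$, independently choose $g_1,\dots,g_N$ uniformly among the directions of crowded lines through $z$, and $h_1,\dots,h_N$ uniformly in $[n]$. Let
$$\pi=(z;g_1,\dots,g_N,h_1,\dots,h_N),\qquad V=\pi^{-1}(U),$$
and denote the standard basis of $\mathbb Z_3^{2N}$ by $u_1,\dots,u_N,v_1,\dots,v_N$. If the line through $y$ in direction $v_q$ has exactly one point of $V$, let $\kappa_q(y)$ be the $v_q$-coordinate of that point. Otherwise $\kappa_q(y)$ is undefined.

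**Definition 3.2** (Links). A *link of type $q$* is an ordered pair $(p,p')$ with $p'=p\pm u_q$. It is marked *live* or *dead*, and both points of a live link lie in $V$. A link may also carry an index $r$, called its *pivot*. Its *auxiliary coordinates* are $v_q$ and, if it has a pivot, $u_r$.

**Definition 3.3** (Tests). Let $(p,p')$ be a live link of type $q$ and let $s$ be an index which has not been used yet. For $a,b\in\mathbb Z_3$, let $p_{ab}$ be obtained from $p+au_s$ by setting the $v_q$-coordinate to $0$ and the pivot coordinate to $b$. Define $p'_{ab}$ in the same way. These are the *test points*. Put
$$P(a,b)=\kappa_q(p_{ab}),\qquad P'(a,b)=\kappa_q(p'_{ab}).$$
If there is no pivot, the variable $b$ is omitted. The link *fails* if

- (F1) one of these values is undefined, or
- (F2) it has a pivot, and $P(a,0)=P(a,b)$ or $P'(a,0)=P'(a,b)$ for some $a$ and some $b\ne0$.

A *tie* in $P$ is an equality $P(t,b)=P(t',b)$ with $t\ne t'$, and likewise for $P'$.

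Whenever two adjacent test points have the same value of $\kappa_q$, changing their $v_q$-coordinate to this value gives two adjacent points of $V$. In particular, a tie gives a live link of type $s$.

A live link with no pivot which does not fail has $P(0)=P'(0)$. Our construction will ensure that for every live link with a pivot, $P(0,\cdot)$ and $P'(0,\cdot)$ are bijections with opposite slopes. Such bijections agree at exactly one point.

**Lemma 3.4.** *If a live link does not fail, then one of the following holds.*

1. *The link passes: for every $t$, we have $P(t)=P'(t)$ if there is no pivot, while $P(t,\cdot)$ and $P'(t,\cdot)$ are bijections with opposite slopes if there is one.*
2. *There is no pivot, and $P$ and $P'$ are bijections with opposite slopes.*
3. *There is a tie $P(t,b)=P(t',b)$.*
4. *There is a tie $P'(t,b)=P'(t',b)$ such that $P(t,b^*)=P'(t,b^*)$ for some $b^*$.*

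*Proof.* We may assume that $P$ has no tie.

Suppose first that there is no pivot, so $P$ is a bijection. If $P'$ is also a bijection, then case 1 or case 2 holds. If $P'$ has a tie involving $0$, then case 4 holds with $t=0$. Otherwise $P'(1)=P'(2)\ne P(0)$. Then $P$ takes this value at some $t\in\{1,2\}$, and case 4 holds.

Now suppose that there is a pivot. Each $P(\cdot,b)$ is a bijection. For $b\ne0$ it is nowhere equal to $P(\cdot,0)$, so it has the same slope. Hence $P(a,b)=P(0,b)+\lambda a$ for some $\lambda\neq0$. If $P'$ has no tie, then it has the same form and case 1 holds. If $P'$ has a tie involving $0$, then case 4 holds with $t=0$.

In the remaining situation, $P'$ has a tie between $1$ and $2$, and $P'(a,b)\ne P'(0,b)$ for all $a\neq 0$ and all $b$. If case 4 does not hold, then also $P'(a,b)\ne P(a,b)$ for all $a\ne0$ and all $b$. Choose $a\ne0$ with $P(a,0)\ne P'(0,0)$. The functions $P(a,\cdot)$ and $P'(0,\cdot)$ have opposite slopes, so they differ at $b=0$ and at one other value of $b$. At both values,
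$$P'(a,b)=-P(a,b)-P'(0,b).$$
The right side does not depend on $b$. This gives (F2), a contradiction. ∎

### 3.2 Growing a list of links

Start with the empty list. At step $s=1,\dots,N$, test all live links with the index $s$. Let $L$ be the first live link that neither fails nor passes, and let $q$ be its type.

If $L$ is in case 2 of Lemma 3.4, give it the pivot $s$ and end the step. Otherwise, make an insertion as follows.

- If there is no such $L$, use the fact that the line through $z$ in direction $g_s$ is crowded. Append a link $(tu_s,t'u_s)$ with both points in $V$.
- In case 3, insert just before $L$ the link of type $s$ given by the tie.
- In case 4, insert two links just before $L$. The first has type $q$ and comes from the ordered pair $(p_{tb^*},p'_{tb^*})$. The second has type $s$ and comes from the tie. Then interchange the two points of $L$.

The new links are live, have no pivot, and have first points with $u_s$-coordinate $t$. If $L$ exists, it is their *parent*.

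To finish an insertion, translate by $tu_s$ every old link which precedes the new links. Among these, mark as dead the live links that failed. For those that passed, adjust the auxiliary coordinates so that both points lie in $V$ again. Case 1 of Lemma 3.4 makes this possible and preserves our condition on pivots.

Each index thus becomes either a type or the pivot of a single link. A link receives at most one pivot, and an insertion creates at most two links. Hence there are at least $N/3=k$ insertions.

A *tail* is a nonempty final segment of the list at some time. Its *pattern* records the points, types, pivots, parents and marks of its links.

**Lemma 3.5.** *The following hold at all times.*

1. *If $q$ is a type, the first points of two consecutive links have the same $u_q$-coordinate unless the earlier link has type $q$. Here the last link is regarded as being followed by the point $0$.*
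2. *The parent of a link comes later in the list and does not have a larger type. Outside the coordinates $u_q$ with $q$ a type, a link agrees with its parent, or with $0$ if it has none, except in the auxiliary coordinates of the two links.*
3. *A tail with $m$ links contains at least $m/2$ types, and it has at most $(Ck^3)^m$ possible patterns.*

*Proof.* Consider part 1 after an insertion at step $s$. The first points have $u_s$-coordinate $t$ up to and including the link of type $s$, and $0$ afterwards. Let $(p,p')$ be the link $L$ before the step. In the coordinates of the old types, the first new link starts at $p$, or at $0$ if there is no $L$. In case 4, that link has type $q$, and the next two links start at $p'$. This proves part 1.

Part 2 holds when a link is created. Afterwards, a link changes only in coordinates of types and in its own auxiliary coordinates.

In case 4, the new link of type $q$ precedes the new link of type $s$. Hence at least half of the links of a tail introduced their type. Finally, there are $O(k^3)$ choices for the type, pivot, parent and mark of a link. Given these data, parts 1 and 2 determine each link from the later ones up to $O(1)$ choices. ∎

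### 3.3 Proof of Theorem 3.1

Call a type *spoiled* in a tail if some dead link of the tail has that type. Let $\mathcal B$ be the event that at the end of some step, no test point so far has its image in $W$, and some tail with $m$ links has at least $m/4$ spoiled types.

**Lemma 3.6.** $\Pr[\mathcal B]\le\frac12$.

*Proof.* Fix the pattern. For each spoiled type $q$, fix a dead link of that type, the step $s$ at which it died, and a witness for (F1) or (F2). The position of the link at that test is recovered by setting its coordinates $u_s,\dots,u_N$ to zero. There are therefore at most $(Ck^4)^m$ choices in total. Each witness is an event of one of two kinds.

- For a fixed $y$ with $v_q$-coordinate $0$, we have $\pi(y)\notin W$, and the line through $\pi(y)$ in direction $h_q$ is irregular. Given all variables except $h_q$, this has probability at most $\sigma$.
- For a fixed $y$ with $u_r$-coordinate $0$, where $r$ is the pivot, $\pi(y)$ lies in $U$ and has a neighbor in $U$ in direction $g_r$. Given all variables except $g_r$, this has probability at most $\varepsilon/\alpha\le\sigma$.

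By Lemma 3.5(2), the event for a type does not involve the variable $h_q$ or $g_r$ singled out for a larger type. Here we use that links die only at insertions, so $s$ is not a pivot. Expose all other variables first, and then expose these variables in increasing order of type. This gives
$$\Pr[\mathcal B]\le\sum_{m\ge1}(Ck^4)^m\sigma^{m/4}=\sum_{m\ge1}(C/k)^m\le\tfrac12. \qquad ∎$$

**Lemma 3.7.** *Fix a pattern with $m$ links and at least $m/4$ unspoiled types. Let $y$ agree with one of the points of the first link in every coordinate $u_q$ for which $q$ is a type of the pattern. If $\pi$ is a uniform cube, then given $\pi(y)$, all live links lie in $\pi^{-1}(U)$ with probability at most $\varepsilon^{m/4}$.*

*Proof.* Interchanging the points of the first link does not affect Lemma 3.5(1) within the tail, so assume that $y$ agrees with its first point. For each unspoiled type $q$, let $(p,p')$ be the first link of that type. By Lemma 3.5(1), $p$ agrees with $y$ in $u_q$ and in the coordinates of all types that first occur later.

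Expose the directions $g_q$ of the unspoiled types last, in order of first occurrence. Then $\pi(p)$ is known before $g_q$ is exposed. If $\pi(p)\in U$, at most $\varepsilon n$ values of $g_q$ give $\pi(p')\in U$. ∎

We now prove Theorem 3.1. Suppose that $\mathcal B$ does not occur. If some test point maps into $W$, consider the first step at which this happens, and take the tail that starts at the tested link just before this step. Otherwise take the final list, which has at least $k$ links. In both cases, Lemma 3.5(3) gives a tail with $m$ links and at least $m/4$ unspoiled types.

There are at most $(Ck^4)^m$ choices for the pattern and the test point. For each choice, the event in question involves at most $2m+1$ of the directions $g_s$. The joint distribution of these directions, $z$ and $h_1,\dots,h_N$ has density at most $\alpha^{-3m}/\mu(Z)$ with respect to the uniform distribution. Put
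$$\gamma=Ck^4\alpha^{-3}\varepsilon^{1/4}=Ck^{-66}\le\alpha/4.$$
Lemmas 3.6 and 3.7 give
$$\frac12\le\frac{\mu(W)}{\mu(Z)}\sum_{m\ge1}\gamma^m+\frac1{\mu(Z)}\sum_{m\ge k}\gamma^m\le\frac{2\gamma\mu(W)+2\gamma^k}{\mu(Z)},$$
and the theorem follows. ∎

## 4 Size upper bound

We prove the following stronger form of Theorem 1.1. It also shows that if $|U|\ge3^{n-1}$, then very few points lie on many irregular lines.

**Theorem 4.1.** *If $\mu(U)=\frac13+\delta$, where $\delta$ may have either sign, then*
$$\tfrac32\delta+\tfrac14\sigma\mu(W)\le k^{-k}.$$

### 4.1 Proof strategy

Near most points, $U$ looks like the zero set of a chart. We define operators which move a point so that the value of this chart increases by $1$. These operators almost commute. Combining them with Huang's signs expresses $\delta$ as a sum over closed walks which encounter many failures of commutativity, and such walks are rare.

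Points without a good local chart cause errors. By Theorem 3.1, most irregular lines through these points are empty, and the vertices lost on the empty lines outweigh the errors.

### 4.2 Local charts

**Definition 4.2** (Calm points). A point $x$ is *calm* if $x\notin W$ and a random $4$-cube at $x$ is irregular with probability at most $216\sigma$. A line or cube is calm if all of its points are calm. Let $X$ be the set of points which are not calm, and put $\nu=\alpha\mu(X)+\mu(Z)$.

**Lemma 4.3.**

1. *We have $\mu(X)\le2\mu(W)/\sigma$.*
2. *If $\pi$ is a uniform cube, and $y$ and $\ell$ are a point and a line of its domain, then $\Pr[\pi(y)\in X\text{ and }\pi(\ell)\text{ is crowded}]\le\nu$.*
3. *Every calm $x$ has a chart $c_x$ on $\mathbb Z_3^n$ which fits a random $3$-cube at $x$ with probability at least $1-216\sigma$.*

*Proof.* On each of the $108$ lines of $\mathbb Z_3^4$, take the point $y$ whose varying coordinate is $0$. Its image is independent of the direction of the line. Thus a random $4$-cube at $x$ is irregular with probability at most $108\sigma+\sum\Pr[\pi(y)\in W]$, where the sum has one term for each line. This sum has mean $108\mu(W)$ over $x$, so part 1 follows from Markov's inequality.

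For part 2, let $y'\in\ell$ agree with $y$ in the varying coordinate of $\ell$. The pair $(\pi(y),\pi(y'))$ is independent of the direction of $\pi(\ell)$. The probability is therefore at most $\alpha\Pr[\pi(y)\in X]+\Pr[\pi(y')\in Z]$.

For part 3, fix $h$ such that $(x;h,i_1,i_2,i_3)$ is regular with probability at least $1-216\sigma$. Normalize the chart of each regular cube $(x;h,\dots)$ to have first coefficient $1$. These charts all have the same value at $0$, and we let $c_x(x)$ be this value. If $(x;h,i)$ is regular, let the $i$-th coefficient of $c_x$ be the second coefficient of its chart. Set the remaining coefficients to $1$. Then $c_x$ fits $(x;i_1,i_2,i_3)$ whenever $(x;h,i_1,i_2,i_3)$ is regular. ∎

For calm $x$, we have $c_x(x)=0$ if and only if $x\in U$. For $x\in X$, let $c_x$ be any chart with this property.

**Definition 4.4** (States). A *state over $x$* is a pair $(x,c)$ with $c=\pm c_x$. Its *color* is $c(x)$ and its slope is the slope of $c$. Let $\Omega$ be the set of states. The *defect* of a family of states is the fraction of coordinates in which their slopes are not all equal.

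For a cube $\pi$, let $\pi_{hh'}$ be the cube obtained by appending the directions $h$ and $h'$. Call the pair $(h,h')$ *good* for $\pi$ if $\pi_{hh'}$ is regular and $c_x$ fits $(x;h,h')$ for every point $x$ of $\pi$.

Suppose that $(h,h')$ is good, and let $c$ be either of the two charts of $\pi_{hh'}$. Since a zero set determines its chart up to sign, there is a unique state $\varphi_y$ over $\pi(y)$ whose chart, composed with $(\pi(y);h,h')$, equals $c(y,\cdot,\cdot)$. The color of $\varphi_y$ is $c(y,0,0)$.

**Lemma 4.5.** *If a set $G$ of good pairs has density at least $1-\xi>0$, then for some pair in $G$ the family $(\varphi_y)$ has defect at most $\xi$.*

*Proof.* Let $\beta(h)$ be the vector, indexed by $y$, of the $h$-th coefficients of the charts $c_{\pi(y)}$. For a good pair, the slopes of the $\varphi_y$ all agree at $h$ and all agree at $h'$. Hence $\beta(h')=\pm\beta(h)$.

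Choose $(h,h')\in G$ such that $(h,h'')\in G$ for at least $(1-\xi)n$ values of $h''$. For each of these, $\beta(h'')=\pm\beta(h)$, so the slopes of the $\varphi_y$ agree at $h''$. ∎

### 4.3 Shift operators

A *proper triple* consists of one state over each point of a calm line, with three distinct colors and with defect less than $\frac12$. A state lies in at most one proper triple in each direction. Let $\psi$ be equal to $1$ on $[0,\theta]$, equal to $0$ on $[2\theta,1]$, and linear in between.

Define operators $T_i^+$ and $T_i^-$ on $\mathbb C^\Omega$ as follows. If $\varphi$ lies in a proper triple in direction $i$ with defect $\eta$, put $T_i^\pm\varphi=\psi(\eta)\varphi'$, where $\varphi'$ is the member of the triple whose color is that of $\varphi$ plus $\pm1$. Otherwise put $T_i^\pm\varphi=0$. Then $T_i^+T_i^-=T_i^-T_i^+$, and this operator is diagonal.

Let $f_i(x)$ be the largest absolute value of an entry of $1-T_i^+T_i^-$ in a column indexed by a state over $x$, provided that $(x;i)$ is calm. Define $f_{ij}(x)$ in the same way from the four commutators $[T_i^{\pm},T_j^{\pm}]$, provided that $(x;i,j)$ is calm. If the cube in question is not calm, the value is $0$. These numbers lie in $[0,1]$, and $f_{ij}=f_{ji}$.

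**Lemma 4.6.**

1. *For all $x$ and $i$, we have $\mathbb E_jf_j(x)\le C\theta$ and $\mathbb E_jf_{ij}(x)\le C\theta$.*
2. *Let $\pi=(x;i)$ with $f_i(x)>0$, or let $\pi=(x;i,j)$ with $f_{ij}(x)>0$. Then $\pi_{hh'}$ has a crowded line for at least a $\theta/2$ fraction of the pairs $(h,h')$.*

*Proof.* Let $\varphi=(x,c)$ be a state with slope $b$, where $x$ is calm. If $(x;j)$ is not calm, put $\zeta_j(\varphi)=0$. If $\varphi$ lies in a proper triple in direction $j$ whose next color is over $x+b_je_j$, let $\zeta_j(\varphi)$ be the defect of this triple. In all other cases put $\zeta_j(\varphi)=1$. We claim that
$$\mathbb E_j\zeta_j(\varphi)\le C\sigma=C\theta^2. \tag{1}$$
For a calm line $(x;j)$, let $G_j$ be the set of good pairs for which $c$ fits $(x;j,h,h')$, and let $1-\xi_j$ be its density. Put $\xi_j=0$ for the other lines. Lemma 4.3(3) gives $\mathbb E_j\xi_j\le C\sigma$. If the line is calm and $\xi_j<\frac12$, then Lemma 4.5 gives a triple containing $\varphi$ with colors $c(x+ae_j)$ and defect at most $\xi_j$. Hence $\zeta_j(\varphi)\le2\xi_j$ in all cases, which proves (1).

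Since $f_j(x)\le2\zeta_j(\varphi)/\theta$, the first bound in part 1 follows.

For the second bound, we may assume that $(x;i)$ is calm. Fix a state $\varphi_0$ over $x$. Choose states $\varphi_1,\varphi_2$ over the other two points of the line so that the defect $\eta$ of the three states is as small as possible. Put $\zeta=\sum_a\zeta_j(\varphi_a)$, and suppose that $(x;i,j)$ is calm and $\zeta\le\theta$. Then $T_j^\pm$ sends each $\varphi_a$ to a state $\varphi_a'$ with coefficient $1$. There are two cases.

- Suppose that $\eta>4\theta$. Every triple in direction $i$ containing $\varphi_0'$ has defect at least $\eta-\zeta>2\theta$, because its members belong, up to sign, to the triples of the $\varphi_a$ in direction $j$. Thus $T_i^+$ and $T_i^-$ vanish on both $\varphi_0$ and $\varphi'_0$, and the commutators vanish on $\varphi_0$.
- Suppose that $\eta\le4\theta$. For all but $4\theta n$ values of $j$, the three slopes agree at $j$. Then the $\varphi'_a$ lie over one line, their colors are those of the $\varphi_a$ plus a common constant, and their defect is within $\zeta$ of $\eta$. The entries of the commutators in the column $\varphi_0$ are then at most $\zeta/\theta$ in absolute value.

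The bound $\zeta/\theta$ holds trivially when $\zeta>\theta$. Averaging over $j$ and using (1) completes the proof of part 1.

Suppose that part 2 is false. For all but a $C\sigma$ fraction of the pairs $(h,h')$, the chart $c_{x'}$ fits $(x';h,h')$ at every point $x'$ of $\pi$. For such a pair, $\pi_{hh'}^{-1}(U)$ has density exactly $\frac13$, so $\pi_{hh'}$ is regular unless it has a crowded line. Hence the good pairs have density at least $1-\theta$.

By Lemma 4.5, each state over $x$ belongs to a family $(\varphi_y)$ with defect at most $\theta$ whose colors form a chart. The shift operators in the directions of $\pi$ act on this family as translations of $y$, with coefficient $1$. So $f_i(x)=0$ or $f_{ij}(x)=0$, respectively, which is a contradiction. ∎

### 4.4 A trace identity

Consider the vector space whose basis is the set of subsets of $[k]$. Let $E_s^+$ send $J$ to $(-1)^{|J\cap[s-1]|}(J\cup\{s\})$ if $s\notin J$, and to $0$ otherwise. Let $E_s^-$ be its transpose. Then
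$$(E_s^\pm)^2=0,\qquad E_s^+E_s^-+E_s^-E_s^+=1,$$
and operators with different indices anticommute. The sum of all these operators is Huang's matrix; see [Kar19, GQ19] for this point of view.

Choose $i_1,\dots,i_k\in[n]$ independently and uniformly, and define
$$A_s=T_{i_s}^+\otimes E_s^++T_{i_s}^-\otimes E_s^-.$$
Let $\omega=e^{2\pi\sqrt{-1}/3}$. Let $\Phi$ be the diagonal operator which multiplies $\varphi\otimes J$ by $\omega^{a}(-\bar\omega)^{|J|}$, where $a$ is the color of $\varphi$. Since $A_s$ changes the color and $|J|$ by the same amount $\pm1$, it anticommutes with $\Phi$. For an operator $M$ depending on the directions, put
$$\tau(M)=\frac{\mathbb E\,\mathrm{Tr}(\Phi M)}{(1-\bar\omega)^k\,|\Omega|}.$$
The mean of $\omega^a$ over the two states over $x$ is $1$ if $x\in U$ and $-\frac12$ otherwise. Consequently
$$\tau(1)=\tfrac32\delta,\qquad\tau(MA_s)=-\tau(A_sM). \tag{2}$$
The second identity is the cancellation behind the McKean–Singer formula [MS67].

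Let $\lambda_1,\dots,\lambda_k$ be commuting variables, and put
$$A=\sum_s\lambda_sA_s,\qquad \Delta=\sum_s\lambda_s^2-A^2=\sum_{r,s}\lambda_r\lambda_s\Delta_{rs}.$$
Here $\Delta_{ss}=(1-T_{i_s}^+T_{i_s}^-)\otimes1$, and for $r\ne s$,
$$\Delta_{rs}=\Delta_{sr}=-\frac12\sum_{a,b\in\{+,-\}}[T_{i_r}^a,T_{i_s}^b]\otimes E_r^aE_s^b .$$

For $I\subseteq[k]$, let $\chi_I$ be the diagonal operator which equals $1$ over $x$ if the cube at $x$ with directions $(i_s)_{s\in I}$ is not calm, and equals $0$ otherwise. It commutes with $A_s$ for $s\in I$. Write $\Delta=D+R$, where
$$R_{rs}=\chi_{\{r,s\}}\Delta_{rs},\qquad D_{rs}=\Delta_{rs}-R_{rs}.$$
For $0\le m\le k$, let $S_m$ be the coefficient of $\lambda_1^2\cdots\lambda_m^2$ in $\tau(D^m)/m!$. Thus $S_0=\frac32\delta$. We will show that $S_k$ is tiny and estimate the differences $S_m-S_{m-1}$.

An *$m$-word* is a product of factors $D_{rs}$, $\Delta_{rs}$ and $A_s$ whose subscripts consist of two copies of each element of $[m]$.

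**Lemma 4.7.** *Let $M$ be an $m$-word.*

1. *If all of its factors have the form $D_{rs}$, then $|\tau(M)|\le C^m\theta^{m/2}$.*
2. *If $m\ge2$, exactly $m-1$ factors have the form $D_{rs}$, and $I\subseteq[m]$ has at most three elements, then*
$$|\tau(M\chi_I)|\le C^m\min\big\{\theta^{(m-5)/2}\mu(X),\ \nu/\theta\big\}.$$

*Proof.* These operators act as the identity on the part of $J$ outside $[m]$. The corresponding part of the trace cancels $(1-\bar\omega)^{k-m}$ in the definition of $\tau$. Up to a factor $2^m$, it is therefore enough to bound the expected absolute value of a diagonal entry over a uniform point $x$.

Each factor has at most two nonzero entries in each column, each of absolute value at most $1$. It moves the underlying point by a combination of its own directions. Fix the coefficients of all these moves, for which there are at most $9^m$ choices. It remains to bound the expectation of a product with one term $f_{i_s}(x')$ or $f_{i_ri_s}(x')$ for each factor $D_{ss}$ or $D_{rs}$. Here $x'$ is $x$ plus a fixed combination of the directions of the factors applied earlier. In part 2, the product also contains $\chi_I(x)$.

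Expose $x$, then the directions indexed by $I$ in part 2, and then the other directions as they appear. By Lemma 4.6(1), each factor $D_{rs}$ containing a new index contributes at most $C\theta$. In part 1 there are at least $m/2$ such factors. In part 2 there are at least $(m-5)/2$, and $\mathbb E\chi_I(x)\le27\mu(X)$.

For the remaining bound, keep only $\chi_I(x)$ and one term $f$. By Lemma 4.6(2), this term is at most $2/\theta$ times the probability that its cube, extended by two fresh random directions, has a crowded line. Now apply Lemma 4.3(2) to at most $27$ points and $108$ lines. ∎

**Lemma 4.8.** *We have $S_0-S_1\le C\nu-\frac12\sigma\mu(W)$. For $2\le m\le k$,*
$$|S_m-S_{m-1}|\le(Cm)^m\min\big\{\theta^{(m-5)/2}\mu(X),\ \nu/\theta\big\}.$$

*Proof.* The shift operators vanish on lines which are not calm, so $R_{11}=\chi_{\{1\}}$. Hence, for a uniform line $\ell$,
$$S_0-S_1=\tau(\chi_{\{1\}})=\tfrac12\,\mathbb E\big[(|\ell\cap U|-1)\,\mathbf 1(\ell\cap X\ne\emptyset)\big].$$
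Here we used $\tau(A_1^2)=0$, which follows from (2). Since $W\subseteq X$, the line $\ell$ is irregular and meets $X$ with probability at least $\sigma\mu(W)$. By Lemma 4.3(2), it is crowded and meets $X$ with probability at most $3\nu$. All other irregular lines are empty, so the first bound follows.

Now let $m\ge2$ and write $\partial$ for $\partial/\partial\lambda_m$. The operator $D$ commutes with $\Phi$, so $\partial\tau(D^m)=m\,\tau(D^{m-1}\partial D)$. Moreover,
$$\partial D=2\lambda_m-AA_m-A_mA-\partial R.$$
Together with (2), this shows that $S_{m-1}-S_m$ is the coefficient of $\lambda_1^2\cdots\lambda_{m-1}^2\lambda_m$ in
$$\frac1{2(m-1)!}\,\tau\Big(\sum_{p=0}^{m-2}D^p[D,A]D^{m-2-p}A_m+D^{m-1}\partial R\Big). \tag{3}$$

Since $\Delta$ commutes with $A$, we have $[D,A]=-[R,A]$. The coefficient of $\lambda_r\lambda_s\lambda_t$ in $[R,A]$ is unchanged by multiplication by $\chi_{\{r,s,t\}}$. The same is then true for $[D,A]$, so
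$$[D,A]=\sum_{r,s,t}\lambda_r\lambda_s\lambda_t\,\chi_{\{r,s,t\}}[D_{rs},A_t].$$
Substitute this and $\partial R=2\sum_s\lambda_s\chi_{\{m,s\}}\Delta_{ms}$ into (3). Rotating the factors of a product changes its value under $\tau$ only by a sign. The relevant coefficient of the trace in (3) is thus a sum of at most $(2m)!$ terms $\pm\tau(M\chi_I)$ of the kind in Lemma 4.7(2). Since $(2m)!/(m-1)!\le(Cm)^m$, the second bound follows. ∎

### 4.5 Proofs of the main results

*Proof of Theorem 4.1.* There are at most $(2k)!$ words in $S_k$, so Lemma 4.7(1) gives
$$|S_k|\le(Ck)^k\theta^{k/2}=(Ck^{-4})^k.$$
In Lemma 4.8, use the second term of the minimum for $m\le16$ and the first term for $m\ge17$. We have
$$\sum_{m=17}^k(Cm)^m\theta^{(m-5)/2}\le k^{25}\sum_{m\ge17}(Ck^{-4})^m\le Ck^{-43}.$$
It follows that
$$\tfrac32\delta\le(Ck^{-4})^k-\tfrac12\sigma\mu(W)+Ck^{10}\nu+Ck^{-43}\mu(X).$$

Theorem 3.1 gives $\nu\le2\alpha\mu(X)+\alpha^k$, and Lemma 4.3(1) gives $\mu(X)\le2k^{40}\sigma\mu(W)$. The last two terms therefore sum to at most $Ck^{-3}\sigma\mu(W)+Ck^{10}\alpha^k$. The theorem follows for $k\ge k_0$. ∎

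*Proof of Theorem 1.1.* Let $\mu(U)=\frac13+\delta$ with $0<\delta\le\frac23$, and take
$$k=\max\{k_0,\lceil\ln(1/\delta)\rceil\}\le C\ln(1/\delta).$$
Then $k^{-k}\le\delta$, so the conclusion of Theorem 4.1 fails. Hence its assumption on the induced degree fails, and $d>n/k^{1000}$. This rearranges to the stated bound. ∎

*Proof of Theorem 1.2.* Let the generators be $\pm s_1,\dots,\pm s_n$, so that $D=2n$. The given set has density above $\frac13$ in some coset $x+\langle s_1,\dots,s_n\rangle$, and this density is at least $\frac13+3^{-m}$. Its preimage under the map $y\mapsto x+\sum_iy_is_i$ is a subset of $\mathbb Z_3^n$ with the same density. Each point of the preimage has the same induced degree as its image. Now apply Theorem 1.1. ∎

## 5 Conclusions and open problems

We have shown that a subset of $H(n,3)$ with induced degree $d$ has density at most $\frac13+\exp(-\Omega((n/d)^{1/1000}))$. This answers Question 1 up to the power of $n/d$ in the exponent. It does not determine that power, and it does not imply the conjecture of [PT26] that there are only $O(1)$ extra vertices when $d=1$. We expect their construction to have the right order in the exponent.

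**Conjecture 1.** Theorem 1.1 holds with $n/d$ in place of $(n/d)^{1/1000}$.

Our proof depends on the alphabet through Proposition 2.4 and Lemma 3.4. The following simple example shows that some dependence is unavoidable.

**Proposition 5.1.** *If $q$ is composite, then $H(n,q)$ has a subset with induced degree at most $1$ and density at least $\frac1q+\frac1{(qn)^2}$.*

*Proof.* Write $q=ab$ with $a,b\ge2$, and write vertices as pairs $(x,y)\in\mathbb Z_a^n\times\mathbb Z_b^n$. Let $\Sigma$ denote the sum of the coordinates. Choose distinct vectors $w_1,\dots,w_n\in\mathbb Z_a^r$, where $a^r\le an$, and put
$$K=\Big\{x:\Sigma x=0,\ \sum_i x_iw_i=0\Big\}.$$
Its density $\rho$ is at least $1/(a^2n)$, and no two of its points differ by $e_i-e_j$ with $i\neq j$. Define $K'\subseteq\mathbb Z_b^n$ and $\rho'$ in the same way. Take the union of the three independent sets
$$\{\Sigma x=0,\ \Sigma y=0,\ x\notin K,\ y\notin K'\},\qquad\{x\in K,\ \Sigma y=1\},\qquad\{\Sigma x=1,\ y\in K'\}.$$
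Its density is $(\frac1a-\rho)(\frac1b-\rho')+\frac\rho b+\frac{\rho'}a=\frac1q+\rho\rho'$.

Adjacent vertices with the same value of $\Sigma x$ have the same $x$, and likewise for $y$. So there are no edges between the first set and the other two. An edge between the second and third sets joins $(x,y+e_i)$ to $(x+e_i,y)$ for some $x\in K$ and $y\in K'$. Either endpoint determines $i$, so every degree is at most $1$. ∎

**Question 2.** Does Theorem 1.1 have an analogue for $H(n,p)$ for every prime $p$?
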